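# A criterion for stable interpolation by zonal basis functions on spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interpolation by rotations of a zonal function $g$ is called stable if its Lebesgue constants are bounded on quasi-uniform node sets. We characterize stability on $\mathbb S^d$, $d\ge2$, for every $g$ whose native space is a Sobolev space $H^m$. It holds if and only if the error of best $L_1$ approximation to $g$ by polynomials of degree $n$ is $O(n^{-2m})$. For the usual locally supported functions this gives an exact threshold for the order of vanishing at the edge of the support. Below the threshold no choice of nodes is stable, and for quasi-uniform centres every projection onto the trial space has large norm.

## 1 Introduction

This paper determines which zonal basis functions of finite smoothness give a stable interpolation process on the sphere. The question matters most for locally supported functions. Beatson and zu Castell [1] built families of these with the montée operator and by convolving spherical caps, in analogy with Wendland's functions [18]. Their strict positive definiteness guarantees that interpolants exist. It does not guarantee that interpolants to bounded data stay bounded as the nodes fill the sphere. We give a necessary and sufficient condition for this. The montée families satisfy it on $\mathbb S^2$, while their members of least degree fail it on every sphere of higher dimension.

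Throughout, $d\ge2$, $\lambda=(d-1)/2$, and $\theta(x,y)$ is geodesic distance. With $W_n=C_n^\lambda/C_n^\lambda(1)$, the Gegenbauer coefficients of $g:[0,\pi]\to\mathbb R$ are
$$\hat g(n)=\int_{\mathbb S^d}g(\theta(x,y))\,W_n(x^Ty)\,dy .$$
We consider continuous $g$ with
$$c(1+n)^{-2m}\le \hat g(n)\le C(1+n)^{-2m},\qquad n\ge0, \tag{1.1}$$
for some real $m>d/2$. These functions are strictly positive definite, and (1.1) says that the native space is $H^m$.

For a finite set $X\subset\mathbb S^d$ let $V_X$ be the span of the functions $g(\theta(\cdot,\xi))$, $\xi\in X$. Let $\chi_\xi\in V_X$ be the Lagrange functions, and let $I_Xf=\sum f(\xi)\chi_\xi$. The Lebesgue constant is
$$\mathcal L(X)=\max_x\sum_{\xi\in X}|\chi_\xi(x)| .$$

**Definition 1.1.** The *fill distance* of $X$ is $\max_x\operatorname{dist}(x,X)$. We call $X$ an *$(h,\rho)$-set* if its fill distance is at most $h$ and its points are at least $h/\rho$ apart. The function $g$ is *stable* if, for each $\rho$, $\mathcal L(X)$ is bounded over all $(h,\rho)$-sets, independently of $h$.

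**Problem 1.2.** Which functions satisfying (1.1) are stable?

De Marchi and Schaback [5] proved $\mathcal L(X)=O(\sqrt{\#X})$ for Sobolev kernels on Euclidean domains, and observed bounded Lebesgue constants in experiments. Hangelbroek, Narcowich and Ward [7, 8] proved stability on manifolds for kernels tied to differential operators, and the least squares projector is bounded for such kernels as well [9]. Related results hold on grids [3] and on intervals [6]. The arguments on manifolds use the locality of the native norm, which Wendland's functions lack. In statistics, Stein and Handcock [15] noticed anomalous behaviour of kriging with the locally supported spherical covariance.

Our main tool is a Wiener lemma for operators supported on thin shells. Its models are Jaffard's lemma for matrices [11] and the decomposition of radial kernels into shells used by Heo, Nazarov and Seeger [10]. We combine it with a subspace decomposition of the kind used in [12].

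Section 2 solves Problem 1.2. Section 3 treats functions with an edge and shows that their instability, when present, cannot be repaired. Section 4 applies the results to the known families.

## 2 The stability criterion

Let
$$E_n(g)=\inf_{\deg p\le n}\int_0^\pi|g(\theta)-p(\cos\theta)|\sin^{d-1}\theta\,d\theta .$$
Always $E_{n-1}(g)\ge c\,|\hat g(n)|$. The criterion is that this lower bound has the right order.

**Theorem 2.1.** *Let $g$ satisfy (1.1). The following are equivalent.*

1. *$g$ is stable.*
2. *$E_n(g)=O(n^{-2m})$.*
3. *$I_{X_n}f\to f$ uniformly for every continuous $f$, every $\rho$, and every sequence of $(h_n,\rho)$-sets with $h_n\to0$.*

**Theorem 2.2.** *If these conditions hold, $X$ is an $(h,\rho)$-set, and $f\in C^s(\mathbb S^d)$ with $0<s\ne2m$, then*
$$\|f-I_Xf\|_\infty\le Ch^{\min(s,2m)}\|f\|_{C^s}.$$

Nothing is assumed about the form or location of the singularities of $g$.

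### 2.1 Notation and standard facts

Constants may depend on $g$, $d$ and $\rho$, but not on $h$ or $X$. By compactness we may assume that $h$ is small.

A zonal function is identified with the operator of convolution with it, which multiplies spherical harmonics of degree $n$ by its $n$-th coefficient. We write $K$ for convolution with $g$, and $f^z=f(\theta(z,\cdot))$. The vector of values of $f$ on $X$ is $f_X$. The $\ell_2$, $\ell_1$ and $\ell_\infty$ norms of vectors are $|\cdot|$, $|\cdot|_1$ and $|\cdot|_\infty$.

We use the bound [16, §7.33]
$$|W_n(\cos\theta)|\le\min\{1,\,C(n\sin\theta)^{-\lambda}\}. \tag{2.1}$$
If $\varphi$ is smooth and compactly supported in $(0,\infty)$ and $0<r\le1$, the zonal function with coefficients $\varphi(r(n+1))$ is
$$O\big(r^{-d}(1+\theta/r)^{-p}\big)\quad\text{for every }p, \tag{2.2}$$
uniformly for $\varphi$ in bounded families [4, §2.6].

Fix such a $\varphi\ge0$, supported in $[\frac12,2]$, with $\sum_{j\ge0}\varphi(2^{-j}s)=1$ for $s\ge1$. Let $\Pi_j$ have coefficients $\varphi(2^{-j}(n+1))$, and put $\widetilde\Pi_j=\Pi_{j-1}+\Pi_j+\Pi_{j+1}$. The $\Pi_j$ are bounded in $L_1$ and annihilate polynomials of degree below $2^{j-1}$. Hence condition 2 of Theorem 2.1 is equivalent to
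$$\|\Pi_jg\|_{L_1}\le C2^{-2mj}. \tag{2.3}$$

If $f_n$ is the component of $f$ of degree $n$, set
$$\|f\|_s^2=\sum(1+n)^{2s}\|f_n\|_{L_2}^2,\qquad |||f|||^2=\sum(1+hn)^{2m}\|f_n\|_{L_2}^2,$$
and let $|||\cdot|||_*$ be the norm dual to $|||\cdot|||$. For an $h/\rho$-separated set $Y$ and an $(h,\rho)$-set $X$ we have the sampling inequalities
$$h^{d/2}|f_Y|\le C|||f|||,\qquad |||f|||\le C\big(h^m\|f\|_m+h^{d/2}|f_X|\big). \tag{2.4}$$
They follow from the Marcinkiewicz–Zygmund inequalities [13] by splitting $f$ into its part of degree at most $c/h$ and higher dyadic bands.

An *$r$-bump* at $z$ is a smooth function supported within distance $Cr$ of $z$ whose derivatives of order $l$ are $O(r^{-l})$. If $\phi_\xi$ are $h$-bumps at the points of $X$, then $|||\phi_\xi|||\le Ch^{d/2}$ and
$$\sum|||\phi_\xi f|||^2\le C|||f|||^2,\qquad \Big|\Big|\Big|\sum\phi_\xi f_\xi\Big|\Big|\Big|^2\le C\sum|||f_\xi|||^2 . \tag{2.5}$$
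This is Leibniz's rule for integer $m$, and follows by interpolation for real $m$.

Let $A$ be the inverse of the matrix $[g(\theta(\xi,\zeta))]_{\xi,\zeta\in X}$. Put
$$u(x)=(\chi_\xi(x))_\xi=Ag^x_X,\qquad \epsilon_x=\delta_x-\sum\chi_\xi(x)\delta_\xi,\qquad P_x=K\epsilon_x .$$
The function $P_x$ vanishes on $X$. The upper bound in (1.1) alone gives
$$\|s\|_m^2\le C\,s_X^TAs_X,\qquad s\in V_X. \tag{2.6}$$
Under (1.1), $I_X$ is the orthogonal projection for the inner product $\langle K^{-1}\cdot,\cdot\rangle$. Comparing an interpolant with a sum of bumps therefore gives $\|A\|\le Ch^{d-2m}$.

Finally, let primes refer to $X\setminus\{\xi\}$, which is a $(3h,3\rho)$-set. Then
$$\chi_\xi=A_{\xi\xi}K\epsilon'_\xi,\qquad A_{\xi\xi}\ge ch^{d-2m}. \tag{2.7}$$
Indeed, both sides of the identity lie in $V_X$, vanish on $X\setminus\{\xi\}$, and have the same coefficient at $\xi$. The inequality follows from (2.6), and from (2.4) for $\{\xi\}$ and $X\setminus\{\xi\}$.

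### 2.2 Operators supported on shells

Let $\bar\theta=\min(\theta,\pi-\theta)$. This is the metric of projective space, so it satisfies the triangle inequality.

Fix a scale $r$ and let $R\ge D\ge1$. An operator $a$ between Hilbert spaces of functions or distributions has *type $(R,D)$* if, for every $f$ and each $y\in\operatorname{supp}af$, some $x\in\operatorname{supp}f$ satisfies
$$|\bar\theta(x,y)-Rr|\le Dr .$$
Put $w(R,D)=(R^{d-1}D)^{1/2}$. If $f$ is supported in a cap of radius $Cr$, then $af$ is supported in a shell of measure at most $Cr^dw(R,D)^2$. Define
$$[a]_r=\inf\Big\{\sum_i w(R_i,D_i)\|a_i\|:\ a=\sum_ia_i,\ a_i\text{ of type }(R_i,D_i)\Big\}.$$

**Lemma 2.3.** *We have $[ab]_r\le C[a]_r[b]_r$. If $a$ maps a Hilbert space to itself, $\|a\|\le1-\tau$ with $\tau>0$, and $[a]_r\le M$, then $[(\mathrm{Id}-a)^{-1}]_r\le C(\tau,M,d)$.*

*Proof.* Consider a product of $l\ge2$ operators of given types. Let $(R,D)$ be the type with the largest radius, and $(R',D')$ the type with the next largest.

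Each factor other than the one of type $(R,D)$ moves points by at most $2R'r$. So the product has type $(\max(R,D''),D'')$, where $D''=D+2lR'$. Now $D''\le3lR$ and $D''\le3lDR'$. Since $d\ge2$, the weight of this type is at most
$$(3l)^{d/2}w(R,D)\sqrt{R'}\le(3l)^{d/2}w(R,D)\,w(R',D'). \tag{2.8}$$
The case $l=2$ proves the first assertion.

Next take a decomposition of $a$ with weighted sum at most $2M$. The terms with $R_i>R_0$ have total norm at most $2MR_0^{-\lambda}$. Choose $R_0$ so that this is at most $\tau/4$. Merge all other terms into one operator of type $(R_0,R_0)$, whose norm is then at most $1-3\tau/4$. The new decomposition has
$$\sum\|a_i\|\le1-\tau/2,\qquad\sum w_i\|a_i\|\le M'=2M+R_0^{d/2}.$$
Expand $a^l$. By (2.8), only two factors of each word carry a weight. Hence
$$[a^l]_r\le(3l)^{d/2}l^2M'^2(1-\tau/2)^{l-2},$$
and the Neumann series converges in $[\cdot]_r$. $\square$

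**Lemma 2.4.** *Let $r=2^{-j}$.*

*(a) Let $f$ be zonal, with $\hat f(n)=0$ unless $n\ge1$ and $\frac14\le r(n+1)\le4$. For each $p$ there is a finite decomposition $f=\sum_{i\ge1}f_i$ into zonal functions supported in $|\bar\theta-ir|\le r$, with*
$$|\hat f_i(n)|\le c_i\,i^{-\lambda}\min\{rn,(rn)^{-1}\}^p,\qquad\sum c_i\le C_p\|f\|_{L_1}.$$
*In particular $[f]_r\le C\|f\|_{L_1}$ on $L_2$.*

*(b) Every operator $a$ on $L_2$ satisfies $\|a\Pi_j^z\|_{L_1}\le C[a]_r$.*

*Proof.* (a) Choose an integer $q$ with $2q\ge p+\lambda$. By (2.2), $f=(r^2\Delta)^qf_*$, where $f_*$ has the same spectrum as $f$ and $\|f_*\|_{L_1}\le C\|f\|_{L_1}$.

Take a smooth zonal partition of unity $\phi_i$, supported in $|\bar\theta-ir|\le r$, with derivatives of order $l$ bounded by $C_lr^{-l}$. Put $f_i=(r^2\Delta)^q(\phi_if_*)$ and
$$c_i'=\|\phi_if_*\|_{L_1}+\|(r^2\Delta)^{2q}(\phi_if_*)\|_{L_1}.$$
Bernstein's inequality in $L_1$ gives $\sum c_i'\le C\|f\|_{L_1}$. On the support of $\phi_i$, (2.1) gives $|W_n|\le Ci^{-\lambda}\max\{1,(rn)^{-\lambda}\}$ for $n\ge1$. Hence
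$$|\hat f_i(n)|\le Cc_i'\,i^{-\lambda}\max\{1,(rn)^{-\lambda}\}\min\{rn,(rn)^{-1}\}^{2q},$$
and $\hat f_i(0)=0$. Finally, $f_i$ has type $(i,1)$, whose weight is $i^\lambda$.

(b) By (2.2), $\Pi_j^z=\sum f_\alpha$, where each $f_\alpha$ is supported in a cap of radius $r$ and $\sum r^{d/2}\|f_\alpha\|_{L_2}\le C$. If $a_i$ has a type of weight $w_i$, Cauchy–Schwarz gives $\|a_if_\alpha\|_{L_1}\le Cr^{d/2}w_i\|a_i\|\|f_\alpha\|_{L_2}$. Sum over $i$ and $\alpha$. $\square$

### 2.3 Proof that the criterion is sufficient

Assume (1.1) and (2.3), and let $X$ be an $(h,\rho)$-set.

*Step 1: the inverse of $K$.* For $j\ge2$ put $b=2^{2mj}K\widetilde\Pi_j+\mathrm{Id}-\widetilde\Pi_j$. Its coefficients lie between two positive constants, and $[b]_{2^{-j}}\le C$ by Lemma 2.4(a). Lemma 2.3, applied to $\mathrm{Id}-b/C_1$ with $C_1$ large, gives $[b^{-1}]_{2^{-j}}\le C$. Since $K^{-1}\Pi_j=2^{2mj}b^{-1}\Pi_j$, Lemma 2.4(b) yields
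$$\|K^{-1}\Pi_j\|_{L_1}\le C2^{2mj}. \tag{2.9}$$
The cases $j=0,1$ are trivial.

*Step 2: passing to scale $h$.* Regard $J=h^{2m}K^{-1}$ as an operator from $(H^m,|||\cdot|||)$ to its dual. In this setting a zonal operator $f$ has norm $\sup_n|\hat f(n)|(1+hn)^{-2m}$, so $J$ is bounded uniformly in $h$. We claim that
$$[J]_h\le C. \tag{2.10}$$

The term $J\Pi_0$ contributes $O(h^{2m-d/2})$. For $j\ge1$ put $r=2^{-j}$ and apply Lemma 2.4(a) to $J\Pi_j$ with $p\ge2m$. By (2.9), the pieces $f_{j,i}$ satisfy
$$\|f_{j,i}\|\le c_{j,i}\,i^{-\lambda}\min\{1,(h/r)^{2m}\},\qquad\sum_ic_{j,i}\le C.$$
There are three kinds of piece.

* If $r\ge h$, then $f_{j,i}$ has type $(ir/h,r/h)$ at scale $h$. These pieces contribute at most $C\sum_{r\ge h}(h/r)^{2m-d/2}\le C$.
* If $r<h\le ir$, then $f_{j,i}$ has type $(ir/h,1)$. These contribute at most $C\sum_{r<h}(r/h)^\lambda\le C$.
* The remaining pieces are supported in $\bar\theta\le2h$. Their sum, which converges strongly in $j$, has type $(1,1)$. It equals $J$ minus the terms already counted, so its norm is bounded.

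This proves (2.10).

*Step 3: a local preconditioner.* Let $\mathcal H=\{f\in H^m:f_X=0\}$, with inner product $(f,v)=\langle Jf,v\rangle$. By (2.4) its norm is equivalent to $|||\cdot|||$. Let $\mathcal H_\xi$ consist of the elements supported within distance $2h$ of $\xi$.

For $\ell\in H^{-m}$ define $G_\xi\ell\in\mathcal H_\xi$ by $(G_\xi\ell,v)=\ell(v)$ for all $v\in\mathcal H_\xi$, and put $G=\sum_\xi G_\xi$. This operator moves supports by at most $4h$. By (2.5),
$$|||G\ell|||^2\le C\sum(G_\xi\ell,G_\xi\ell)=C\,\ell(G\ell),$$
so $G$ is bounded and $[G]_h\le C$.

Put $S=GJ$, acting on $\mathcal H$. Then $[S]_h\le C$. Also $S$ is the sum of the orthogonal projections $S_\xi$ onto the spaces $\mathcal H_\xi$. Take a partition of unity by $h$-bumps $\phi_\xi$ supported within $2h$ of $\xi$. By (2.5),
$$(f,f)=\sum(S_\xi f,\phi_\xi f)\le C(Sf,f)^{1/2}(f,f)^{1/2}.$$
Thus $c\le S\le C$, and Lemma 2.3 gives $[S^{-1}]_h\le C$.

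*Step 4: conclusion.* We have $P_x\in\mathcal H$ and $JP_x=h^{2m}\epsilon_x$. Since $G$ annihilates measures supported on $X$,
$$P_x=h^{2m}S^{-1}G\delta_x,\qquad \epsilon_x=JS^{-1}G\delta_x .$$
By (2.4), $|||\delta_x|||_*\le Ch^{-d/2}$. The first formula and Cauchy–Schwarz on each shell give
$$|||P_x|||\le Ch^{2m-d/2},\qquad\|P_x\|_{L_1}\le Ch^{2m}. \tag{2.11}$$
The second gives $\epsilon_x=\sum\ell_i$, where $\ell_i$ is supported in a shell about $x$ of weight $w_i$ and $\sum w_i|||\ell_i|||_*\le Ch^{-d/2}$.

Let $|y|_\infty\le1$ and $f=\sum y_\xi\psi_\xi$, where the $\psi_\xi$ are disjointly supported $h$-bumps with $\psi_\xi(\xi)=1$. At most $Cw_i^2$ of these bumps meet the support of $\ell_i$. By (2.5), $|\ell_i(f)|\le Ch^{d/2}w_i|||\ell_i|||_*$. Therefore
$$\Big|\sum y_\xi\chi_\xi(x)\Big|=|f(x)-\epsilon_x(f)|\le C,$$
and $g$ is stable. $\square$

*Proof of Theorem 2.2.* Take $\|f\|_{C^s}\le1$, so that $\|\Pi_jf\|_\infty\le C2^{-js}$. For $2^j\le1/h$, (2.9) and (2.11) give
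$$|\epsilon_x(\Pi_jf)|=|\langle P_x,K^{-1}\Pi_jf\rangle|\le Ch^{2m}2^{j(2m-s)}.$$
For $2^j>1/h$, stability gives $|\epsilon_x(\Pi_jf)|\le C2^{-js}$. Sum over $j$. $\square$

Stability, Theorem 2.2 and the density of smooth functions show that condition 2 implies condition 3. Condition 3 implies condition 1 by the Banach–Steinhaus theorem.

### 2.4 Proof that the criterion is necessary

Suppose that $\mathcal L\le M$ on all sets with $\rho=12$.

Choose a maximal family of points $y_i$ that is $3h$-separated for $\bar\theta$. Let $X$ consist of the $y_i$ and, for each $i$, one point at distance $h$ from $-y_i$. Distinct points of $X$ satisfy $\bar\theta\ge h$. Both $X$ and every set $X\setminus\{\xi\}$ are $(12h,12)$-sets.

Since $\sum_\xi\|\chi_\xi\|_{L_1}\le CM$, some $\xi$ has $\|\chi_\xi\|_{L_1}\le CMh^d$. By (2.7),
$$\|K\epsilon'_\xi\|_{L_1}\le CMh^{2m}.$$
Average over the rotations that fix $\xi$. This replaces $\epsilon'_\xi$ by $\delta_\xi-\sigma$, where $\sigma$ is a zonal measure of total variation at most $M$, supported in $\bar\theta\ge h$. Hence, using (2.1),
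$$\|g-\sigma*g\|_{L_1}\le CMh^{2m},\qquad|\hat\sigma(n)|\le CM(nh)^{-\lambda}.$$

Given a large $j$, take $h=2^{-j}/\eta$. Here $\eta>0$ is fixed, and so small that $a=\sigma*\widetilde\Pi_j$ has norm at most $\frac12$ on $L_2$. Lemma 2.4(a) gives $[a]_{2^{-j}}\le CM$. By Lemmas 2.3 and 2.4(b), the zonal function $(\mathrm{Id}-a)^{-1}\Pi_j$ is bounded in $L_1$, uniformly in $j$. Comparing coefficients shows that
$$\Pi_jg=\big((\mathrm{Id}-a)^{-1}\Pi_j\big)*(g-\sigma*g).$$
This gives (2.3) and completes the proof of Theorem 2.1. $\square$

## 3 Functions with an edge

This section makes the criterion explicit for the locally supported functions used in practice, and describes what happens when it fails.

**Definition 3.1.** A function $g$ is *of class $(k,\nu)$* if
$$g(\theta)=(t-\theta)_+^\nu\,b(\theta),\qquad 0<t<\pi,\quad\nu>0,\quad b\in C^\infty[0,\pi],\quad b(t)\ne0,$$
and its first nonvanishing derivative of odd order at $0$ has order $2k+1$. We then put
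$$2m=d+2k+1,\qquad\kappa=d+2k-\nu,\qquad\gamma=\lambda-\kappa .$$

The first result is an analogue of Faber's theorem on polynomial interpolation. It assumes neither (1.1) nor any separation of the nodes.

**Theorem 3.2.** *Let $g$ be strictly positive definite and of class $(k,\nu)$, with $\kappa>0$. Then every finite set $X$ with fill distance $h$ satisfies*
$$\mathcal L(X)\ge ch^{-\kappa}.$$
*Consequently, for every sequence of node sets there is a continuous function whose interpolants do not converge to it uniformly.*

**Theorem 3.3.** *Let $g$ be of class $(k,\nu)$ and satisfy (1.1). Let $X$ be an $(h,\rho)$-set.*

*(a) $g$ is stable if and only if $\nu\ge d+2k$.*

*(b) If $\kappa>0$, every linear projection $Q$ of $C(\mathbb S^d)$ onto $V_X$ satisfies*
$$\|Q\|\ge c\,h^{-\min(\kappa,\ \lambda-\kappa/2)}\ge c\,h^{-\kappa/2}.$$

*(c) If $0<\kappa\le d/2-1$, then $\mathcal L(X)\asymp h^{-\kappa}$.*

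Part (b) covers least squares and interpolation at points other than the centres. It also shows that $V_X$ has no basis with bounded $L_\infty$ condition number, since the Hahn–Banach theorem would turn such a basis into a bounded projection.

### 3.1 The wave generated by the edge

Let $g$ be strictly positive definite and of class $(k,\nu)$. Use a smooth cutoff to write $g=g_0+e$, where $g_0$ is singular only at $\theta=0$ and $e$ only at $\theta=t$.

In normal coordinates, the Fourier transform of $g_0$ is a classical elliptic symbol of order $-2m$. So convolution with $g_0$ is an elliptic pseudodifferential operator $K_0$ of that order [17, Chapter 7]. For $e$ we insert Darboux's expansion of $W_n$ [16, §8.21] and evaluate the endpoint contribution at $t$. The results are
$$\hat g_0(n)=n^{-2m}(\alpha+o(1)),\qquad\hat e(n)=n^{-2m-\gamma}\big(\beta\cos(nt+\vartheta)+o(1)\big), \tag{3.1}$$
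where $\alpha\ne0$, $\vartheta$ is a constant phase, and $|\beta|=2(2\pi\sin t)^\lambda\Gamma(\nu+1)|b(t)|$.

Since $0<t<\pi$, the oscillating term falls below a fixed negative number infinitely often. Positive definiteness therefore forces $\gamma\ge0$ and $\alpha>0$. In particular, the upper bound in (1.1) holds and $\kappa\le\lambda$.

After moving a polynomial from $e$ to $g_0$, we may assume that $g_0$ satisfies (1.1). Then $T=K_0^{-1}$ is a pseudodifferential operator of order $2m$. A superscript $0$ will refer to interpolation with $g_0$.

The function $g_0$ also satisfies (2.3). To see this, subtract a smooth function so that the remainder is $\theta^{2k+1}$ times a smooth function of $\theta$ near $0$, and cut it off smoothly at $\theta=r=2^{-j}$. The inner part has $L_1$ norm $O(r^{2m})$. So does $(r^2\Delta)^q$ of the outer part when $q>m$. Now apply (2.2). Thus all of Section 2.3 applies to $g_0$.

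Fix an integer $q$ with $2q\ge\nu+2$. Suppose that $\ell=(r^2\Delta)^q\ell_*$ is zonal and that $(|\ell|+|\ell_*|)(1+\theta/r)^2$ has bounded integral. Then
$$|(\ell*e)(\theta)|\le Cr^\nu(1+|\theta-t|/r)^{-2}. \tag{3.2}$$
Indeed, a smooth cutoff gives $e=e_1+e_2$, with $e_1$ supported in $[t-r,t]$, such that $e_1$ and $(r^2\Delta)^qe_2$ both obey this bound. By the triangle inequality, the bound is preserved under convolution with $\ell$ and $\ell_*$.

In particular (3.2) holds for $\ell=\Pi_j$ and $r=2^{-j}$, so
$$\|\Pi_je\|_\infty\le C2^{-j\nu},\qquad\|\Pi_je\|_{L_1}\le C2^{-j(\nu+1)}. \tag{3.3}$$

**Lemma 3.4.** *For small $r$ there are zonal functions $\psi$, $\ell=T\psi$ and $F=\ell*e$ with the following properties.*

1. *$\psi$ vanishes for $\theta\ge r$, $\|\ell\|_{L_1}\le C$, and $K\ell=\psi+F$.*
2. *$F$ satisfies the bound in (3.2), $\|F\|_0^2\asymp r^{2\nu+1}$, and $|\hat F(n)|\le Cr^\gamma(1+n)^{-2m}$ if $\kappa>0$.*
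3. *There are $t_r=t+O(r)$ and $c_1\in(0,1]$ such that $|F(\theta)|\ge cr^\nu$ for $|\theta-t_r|\le c_1r$.*

*Proof.* Let $\omega\ge0$ be smooth, equal to $1$ near $0$, and zero on $[1,\infty)$. Put $\psi=r^{2m-d}(r^2\Delta)^q\omega(\theta/r)$.

The kernel of $T$ is $O(\theta^{-d-2m})$ off the diagonal. Together with the symbol bound, this shows that $T$ maps an $r$-bump to a function that is $O(r^{-2m}(1+\theta/r)^{-d-2m})$. Since $2m>2$, this proves property 1 and shows that (3.2) applies to $\ell$ and to $r^2\Delta\ell$.

We have $|\hat\psi(n)|\le C_pr^{2m}(1+rn)^{-p}$ for all $p$. The bound on $\hat F=\hat\psi\hat e/\hat g_0$ follows, because $0\le\gamma\le2m$.

For $1/(2r)\le n\le1/r$ and $\theta\le r$ we have $W_n(\cos\theta)\ge1-n^2\theta^2/2\ge\frac12$. So $|\hat\psi(n)|\asymp r^{2m}$ and $|\hat F(n)|\asymp|\hat e(n)|$ in this range. Of any two consecutive $n$, one has $|\cos(nt+\vartheta)|\ge c$. Parseval's identity and (3.1) now give $\|F\|_0^2\ge cr^{2\nu+1}$, and the reverse bound follows from (3.2).

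These bounds force $|F(t_r)|\ge cr^\nu$ at some $t_r=t+O(r)$. The bounds on $F$ and $\Delta F$ give $F'=O(r^{\nu-1})$ near $t$, which proves property 3. $\square$

**Lemma 3.5.** *Let $X$ have fill distance at most $h$, let $r\le\eta h$ with $\eta\le1$, and put $y_z=F^z_X$. For every $h/\rho$-separated $Y\subset X$,*
$$y_z^TAy_z\ge h^{d-2m}\big(c|F^z_Y|^2-C\eta^4r^{2\nu}h^{1-d}\big),$$
*with constants independent of $\eta$. The same holds for $A^0$.*

*Proof.* Let $X'$ be a maximal $h$-separated subset of the nodes with $|\theta(z,\xi)-t|>h$. It is a $(7h,7)$-set. Each shell of width $h$ about $z$ contains $O(h^{1-d})$ of its points, so (3.2) gives $|F^z_{X'}|^2\le C\eta^4r^{2\nu}h^{1-d}$. Apply (2.4), for $Y$ and $X'$, to the interpolant of $y_z$ on $X$. Then use (2.6). $\square$

### 3.2 Proofs of Theorems 3.2 and 3.3

*Proof of Theorem 3.2.* Since $\mathcal L\ge1$, we may assume that $h$ is small. Call a node $\xi$ *bright* for $(z,r)$ if $|\theta(z,\xi)-t_r|\le c_1r$. Let $\eta$ be small, and put $r_1=\eta h$ and $r_2=c_1r_1$.

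We claim that for some $r\in\{r_1,r_2\}$ there is a point $z$ with $\operatorname{dist}(z,X)\ge r$ that has at least $c\eta h^{1-d}$ bright, $h$-separated nodes. Here $c$ is independent of $\eta$.

Choose $z_0$ with $\operatorname{dist}(z_0,X)=h$. Let $Y$ be a maximal $h$-separated set of nodes that are bright for $(z_0,r_1)$. Let $\varepsilon$ be a small constant. If $\#Y\ge\varepsilon\eta h^{1-d}$, the claim holds.

Otherwise let $\Sigma$ be the sphere of radius $t_{r_1}$ about $z_0$, and let $\Sigma_b$ be the part of $\Sigma$ within distance $r_2$ of $X$. The caps of radius $2h$ about the points of $Y$ cover $\Sigma_b$. So its $(d-1)$-dimensional measure is at most $C\varepsilon\eta$.

Let $X'$ be a maximal $h$-separated subset of $X$, and let $n(z)$ count its nodes that are bright for $(z,r_2)$. Then $n(z)\le Ch^{1-d}$. Put $\tau=\frac14\min(t,\pi-t)$. At least $ch^{-d}$ nodes $\xi\in X'$ satisfy $\tau\le\theta(z_0,\xi)\le2\tau$. For each of them, the sphere of radius $t_{r_2}$ about $\xi$ meets $\Sigma$ transversally, uniformly in $\xi$. So $\xi$ is bright for a set of $z\in\Sigma$ of measure at least $cr_2$. Hence
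$$\int_\Sigma n\ge c\eta h^{1-d},\qquad\int_{\Sigma_b}n\le C\varepsilon\eta h^{1-d}.$$
If $\varepsilon$ is small, some $z\in\Sigma\setminus\Sigma_b$ satisfies the claim.

For this $z$ and $r$, Lemma 3.5 gives
$$y_z^TAy_z\ge r^{2\nu}h^{1-2m}(c\eta-C\eta^4).$$
Fix $\eta$ so that the last factor is positive. Since $\psi^z$ vanishes on $X$,
$$Ay_z=A(K\ell^z)_X=\int\ell^z(x)u(x)\,dx .$$
Thus $|Ay_z|_1\le C\mathcal L(X)$, and so $y_z^TAy_z\le Ch^\nu\mathcal L(X)$. It follows that $\mathcal L(X)\ge ch^{\nu+1-2m}=ch^{-\kappa}$.

Now take any sequence of node sets. If the fill distances tend to $0$, the last assertion follows from the Banach–Steinhaus theorem. If not, infinitely many of the sets miss a fixed cap, and a nonzero function supported in that cap serves. $\square$

*Proof of Theorem 3.3(a).* If $\kappa\le0$ then $\nu+1\ge2m$. By (3.3), $g$ satisfies (2.3), and Theorem 2.1 applies. If $\kappa>0$, use Theorem 3.2. $\square$

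For the other two parts put $\sigma_\xi=T\chi_\xi^0=\sum_\zeta A^0_{\xi\zeta}\delta_\zeta$. The stability of $g_0$, together with (2.7) and (2.11), gives
$$\sum_\zeta|A^0_{\xi\zeta}|\le Ch^{d-2m},\qquad\|\chi^0_\xi\|_{L_1}\le Ch^d. \tag{3.4}$$

*Proof of Theorem 3.3(b).* Split $e=\sum\Pi_je$. For $2^j\le1/h$ write $\Pi_je*\sigma_\xi=(T\Pi_je)*\chi_\xi^0$ and use (2.9) for $g_0$. For larger $j$ use the total variation of $\sigma_\xi$. Since $\nu<2m$, (3.3) and (3.4) give
$$\|e*\sigma_\xi\|_\infty\le Ch^{\nu+d-2m}=Ch^{2\lambda-\kappa}.$$
The function $K\sigma_\xi=\chi_\xi^0+e*\sigma_\xi$ lies in $V_X$, so $Q$ reproduces it. Therefore
$$B_\xi:=Q\chi^0_\xi-\chi^0_\xi=(\mathrm{Id}-Q)(e*\sigma_\xi).$$
The first expression gives $\sum_\xi|B_\xi(x)|\le C\|Q\|$. The second gives $\|B_\xi\|_\infty\le C\|Q\|h^{2\lambda-\kappa}$. Together they yield
$$\sum_\xi\|B_\xi\|_0^2\le C\|Q\|^2h^{2\lambda-\kappa}. \tag{3.5}$$

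Let $r=\eta h$ and $Z=\{z:\operatorname{dist}(z,X)\ge r\}$. Put $\widetilde F=K^{-1}K_0F$ and $\tilde y_z=\widetilde F^z_X$. For $z\in Z$, the function $K^{-1}\psi^z=\ell^z-K^{-1}F^z$ annihilates $V_X$, and $\langle\ell^z,\chi_\xi^0\rangle=\sigma_\xi(\psi^z)=0$. Testing against $\chi_\xi^0+B_\xi\in V_X$ gives
$$(A^0\tilde y_z)_\xi=\langle\ell^z,B_\xi\rangle-\langle K^{-1}F^z,B_\xi\rangle,\qquad z\in Z. \tag{3.6}$$

The coefficients of $F*\widetilde F$ are at least $c\hat F(n)^2$. Hence $\int\tilde y_zy_z^T\,dz\ge c\int y_zy_z^T\,dz$ as symmetric matrices. Also
$$\int|y_z|^2dz=\#X\,\|F\|_0^2\asymp\eta r^{2\nu}h^{1-d},$$
and the same estimate holds for $\tilde y_z$. Lemma 3.5 with $Y=X$ now gives, for small $\eta$,
$$\int_{\mathbb S^d}y_z^TA^0\tilde y_z\,dz\ge c\int_{\mathbb S^d}y_z^TA^0y_z\,dz\ge c\eta r^{2\nu}h^{1-2m}.$$

The complement of $Z$ has measure $O(\eta^d)$, and $|y_z|^2\le Cr^{2\nu}h^{1-d}$ for all $z$. By Cauchy–Schwarz, the complement contributes at most $C\eta^{(d+1)/2}r^{2\nu}h^{1-2m}$ to the left-hand integral. Since $(d+1)/2>1$, we can fix $\eta$ so that the integral over $Z$ is at least $ch^{\nu-\kappa}$.

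Now multiply (3.6) by $(y_z)_\xi$, sum over $\xi$, and integrate over $Z$. The first term on the right contributes at most $Ch^\nu\|Q\|$. By Lemma 3.4, convolution with $K^{-1}F$ has norm $O(h^\gamma)$ on $L_2$. So, by (3.5), the second term contributes at most $Ch^{\nu-\lambda}h^\gamma h^{\lambda-\kappa/2}\|Q\|$. Dividing by $h^{\nu-\kappa}$ gives
$$c\le\|Q\|\big(h^\kappa+h^{\lambda-\kappa/2}\big).$$
This proves the first inequality of (b). The second holds because $\kappa\le\lambda$. $\square$

*Proof of Theorem 3.3(c).* Only the upper bound remains. The hypothesis means that $\frac12\le\gamma<\lambda$.

Put $f=e*\epsilon_x^0$ and $M_e=[e(\theta(\xi,\zeta))]$. Subtracting the two interpolation systems gives $u(x)-u^0(x)=Af_X$. Since $A=A^0-AM_eA^0$,
$$u(x)-u^0(x)=A^0f_X-Av_X,\qquad v=e*TI^0_Xf. \tag{3.7}$$

Consider the first term. For $2^j\le1/h$, the entries of $A^0(\Pi_jf)_X$ are $\langle\chi^0_\xi,T\Pi_jf\rangle$, and $T\Pi_jf=(T^2\Pi_je)*P_x^0$. By the stability of $g_0$, (2.9), (2.11) and (3.3),
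$$|A^0(\Pi_jf)_X|_1\le C2^{j(4m-\nu-1)}h^{2m}.$$
For $2^j>1/h$, (3.2) gives $|(\Pi_jf)_X|_1\le C2^{-j\nu}h^{1-d}$, and we apply (3.4). Summing over $j$ gives $|A^0f_X|_1\le Ch^{-\kappa}$.

For the second term, (2.11) gives $\|\epsilon_x^0\|_{-m-s}\le Ch^{m+s-d/2}$ for $0\le s\le m$. Convolution with $e$ gains $2m+\gamma$ derivatives, and $\gamma+\frac12<m$. Hence
$$\|f\|_{m-1/2}+h^{1/2}\|f\|_m\le Ch^{m-\kappa}.$$
By (2.4), $\|f-I_X^0f\|_{m-1/2}\le Ch^{1/2}\|f\|_m$. Since $\gamma\ge\frac12$, it follows that
$$\|v\|_m\le C\|I_X^0f\|_{m-1/2}\le Ch^{m-\kappa}.$$
Finally, $|Av_X|^2\le\|A\|\,v_X^TAv_X\le Ch^{d-2m}\|v\|_m^2$. So $|Av_X|_1\le Ch^{-d/2}|Av_X|\le Ch^{-\kappa}$, and (3.7) completes the proof. $\square$

## 4 Stable and unstable families

**Functions obtained by montée.** Let $f_\mu(\cos\theta)=(t-\theta)_+^\mu$ with $0<t<\pi$, and let $(\mathcal If)(x)=\int_{-1}^xf$. Following [1], take
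$$g(\theta)=(\mathcal I^kf_\mu)(\cos\theta),\qquad\mu\in\mathbb N,\quad\mu\ge k+\tfrac{d+1}2 .$$
All coefficients of $f_\mu$ on $\mathbb S^{d+2k}$ are positive [2, 19]. By [1, Theorem 2.2(b)], so are those of $g$ on $\mathbb S^d$. The function $g$ is of class $(k,\mu+k)$, so
$$\kappa=d+k-\mu .$$

If $\gamma>0$, then (1.1) follows from (3.1). If $\gamma=0$, we use the fact that montée shifts the coefficients by one degree and multiplies them by a constant [1, §4.2]. This reduces the question to $k=0$ and $d=2\mu-1$. There the Fourier transform of $-\mu t^{\mu-1}|x|$ gives $\alpha=2\mu!\,(4\pi t)^\lambda$. So $|\beta|/\alpha=(\sin t/2t)^\lambda<1$, and (1.1) holds again.

Hence **$\mathcal I^kf_\mu$ is stable on $\mathbb S^d$ exactly when $\mu\ge d+k$.**

On $\mathbb S^2$ the whole family is stable. In particular $f_2$, $\mathcal If_3$ and $\mathcal I^2f_4$, proposed in [1] for $\mathbb S^2$ and $\mathbb S^3$, interpolate smooth functions on $\mathbb S^2$ with uniform errors $O(h^3)$, $O(h^5)$ and $O(h^7)$. On $\mathbb S^3$ the same three functions have $\mathcal L(X)\ge c/h$ for every set of nodes. Their stable replacements there are $f_3$, $\mathcal If_4$ and $\mathcal I^2f_5$.

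**Restrictions of Wendland's functions.** Let $g(\theta)=\phi_{d+1,k}(2\sin(\theta/2)/\delta)$ with $0<\delta<2$. Condition (1.1) holds [14]. Here $\nu=\lfloor(d+1)/2\rfloor+2k+1$, so $\kappa=\lfloor d/2\rfloor-1$. Theorem 3.3 gives
$$\mathcal L(X)\asymp h^{1-\lfloor d/2\rfloor}$$
for every $(h,\rho)$-set and every $k$. These functions are stable exactly on $\mathbb S^2$ and $\mathbb S^3$. On $\mathbb S^4$ and $\mathbb S^5$, no projection onto $V_X$ has a norm of smaller order than interpolation.

**Self-convolutions of caps.** The functions $N_d$ of [1, §5], built from caps of radius $s<\pi/2$, are strictly positive definite. For $\theta<2s$, the derivative of $N_d(\cos\theta)$ is a negative multiple of $\big(1-\cos^2s/\cos^2(\theta/2)\big)^\lambda$. So they are of class $(0,(d+1)/2)$. Theorem 3.2 gives $\mathcal L(X)\ge ch^{-(d-1)/2}$ for every set of nodes.

Two quantitative questions are not settled here. One is the exact growth of $\mathcal L(X)$ when $\kappa>d/2-1$. The other is the best exponent in Theorem 3.3(b) when $\kappa>\min\{(d-1)/3,\ d/2-1\}$.
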